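\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\CZO}{\mathrm{CZO}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharpness of the weak-type bound for commutators]{A short proof of the sharpness of the weighted weak-type bound for commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mair, Ram\'irez, and Stockdale recently showed that the exponent in
$$
\|[b,T]\|_{L^p(w)\to L^{p,\infty}(w)}\lesssim [w]_{A_p}^{\max(2,p')}
$$
is optimal for commutators of Calder\'on--Zygmund operators with $\BMO$ symbols, and that one symbol attains it for all $p\in(1,\infty)$. We give a short proof of their theorem. The weight is the product of a power weight and a periodic weight, its $A_p$ characteristic is estimated in a few lines, and a single test function yields both exponents $2$ and $p'$.
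\end{abstract}

\maketitle

\section{Introduction}

This note concerns the weighted weak-type norm of the commutator
$$
[b,T]f=bTf-T(bf),
$$
where $T$ is a Calder\'on--Zygmund operator and $b\in\BMO(\R^n)$. Such commutators are bounded on $L^p(\R^n)$ for $p\in(1,\infty)$ by the theorem of Coifman, Rochberg, and Weiss \cite{CRW}. On $L^p(w)$ with $w\in A_p$, Chung, Pereyra, and P\'erez \cite{CPP} found the optimal bound $[w]_{A_p}^{2\max(1,p'-1)}$, where $p':=\frac p{p-1}$. Building on the sparse domination in \cite{LOR}, P\'erez and Rivera-R\'ios \cite[Theorem 2]{PR} proved the following weak-type bound: if $p\in(1,\infty)$, $T\in\CZO(\R^n)$, and $b\in\BMO(\R^n)$, then
\begin{equation}\label{eq:PR}
\|[b,T]\|_{L^p(w)\to L^{p,\infty}(w)}\lesssim [w]_{A_p}^{\max(2,p')}
\end{equation}
for all $w\in A_p$. They also showed that the exponent must be at least $\max(2,p'-1)$, which left its value undecided for $1<p<2$.

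Mair, Ram\'irez, and Stockdale \cite{MRS} settled the question. For $t\ge1$, put
$$
\varphi_{b,T}(t):=\sup_{[w]_{A_p}\le t}\|[b,T]\|_{L^p(w)\to L^{p,\infty}(w)},
$$
and let $H$ be the Hilbert transform. Their main result \cite[Theorem 1.3]{MRS} provides one $b\in\BMO(\R)$ such that $\varphi_{b,H}(t)\approx t^{\max(2,p')}$ for every $p$. We reprove it in the following form.

\begin{thm}\label{thm:main}
Let $d(x)$ be the distance from $x\in\R$ to the set of odd integers, and let
$$
b(x):=\log\frac{|x|}{d(x)}.
$$
Then $b\in\BMO(\R)$, and for every $p\in(1,\infty)$ and $t\ge1$,
$$
\varphi_{b,H}(t)\approx t^{\max(2,p')}.
$$
\end{thm}

\noindent As in \cite{MRS}, the upper estimate is \eqref{eq:PR} and the task is to prove the lower one. We use the weights
\begin{equation}\label{eq:weight}
w_t:=uv^{1-p},\quad\text{where}\quad u(x):=|x|^{\frac1t-1},\quad v(x):=1+\tfrac1s\,d(x)^{\frac1s-1},\quad s:=t^{p'-1}.
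\end{equation}
Each of the factors $u$ and $v^{1-p}$ has $A_p$ characteristic at most a multiple of $t$. So does their product, because on any given interval one of $u$ and $v$ has average comparable to its infimum. We test on $v$, restricted to a set where $b\ge s$, and evaluate on a set where $b\le1-t$. The Hilbert kernel then contributes a factor $t$ and the symbol contributes a factor $\max(s,t)$.

The underlying mechanism comes from \cite{MRS}: insert singularities into the dual of a power weight across many scales, give the symbol logarithmic peaks at the same points, and test on separated sets. There the singularities form a lacunary sequence, in the spirit of an example of Mnatsakanyan \cite{Mn}. The weight is defined piecewise and its characteristic requires a long case analysis. The exponent $2$ needs a second family of weights, and both exponents are extracted through a general kernel estimate that uses the reverse H\"older inequality. The new point here is to space the singularities evenly and enter them through a periodic factor, which makes these steps unnecessary. Periodic weights also occur in other sharpness examples, such as that of \cite{LNO}.

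It is also shown in \cite[Theorems 1.1 and 1.2]{MRS} that the usual symbol $\log|\cdot|$ is not extremal when $p<2$.

\begin{thm}\label{thm:log}
If $p\in(1,\infty)$ and $T\in\CZO(\R^n)$, then
$$
\varphi_{\log|\cdot|,T}(t)\lesssim t^{\max\left(2,\frac1p+\frac{p'}p\right)}
$$
for $t\ge1$, and the reverse inequality holds for $T=H$.
\end{thm}

\noindent Theorem \ref{thm:log} plays no part in the proof of Theorem \ref{thm:main}. For completeness we include a condensed version of the argument of \cite{MRS} for it.

Section \ref{sec:prelim} fixes notation and records two elementary inequalities. Section \ref{sec:main} proves Theorem \ref{thm:main} and carries it over to Riesz transforms. Section \ref{sec:log} treats the logarithmic symbol.

\section{Preliminaries}\label{sec:prelim}

Constants implicit in $\lesssim$ and $\approx$ may depend on $n$, $p$, $b$, and $T$, but never on $t$ or on the weight. Cubes have sides parallel to the axes, intervals are bounded, and $\langle g\rangle_Q$ is the average of $g$ over $Q$. We use the standard quantities
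$$
\|b\|_{\BMO}:=\sup_Q\langle|b-\langle b\rangle_Q|\rangle_Q,\qquad
[w]_{A_p}:=\sup_Q\langle w\rangle_Q\langle w^{1-p'}\rangle_Q^{p-1},
$$
and $\|g\|_{L^{p,\infty}(w)}:=\sup_{\lambda>0}\lambda\,w(\{|g|>\lambda\})^{1/p}$, as well as the classical fact that $\log|\cdot|\in\BMO$.

The class $\CZO(\R^n)$ consists of the $L^2$-bounded linear operators that are given, off the support of the input, by a kernel $K$ with $|K(x,y)|\lesssim|x-y|^{-n}$ and the usual H\"older regularity. For $H$ the kernel is $\frac1{\pi(x-y)}$. Thus, if $f$ is bounded and compactly supported, then
\begin{equation}\label{eq:kernel}
[b,H]f(x)=\frac1\pi\int_\R\frac{b(y)-b(x)}{y-x}f(y)\,dy
\end{equation}
for almost every $x$ outside the support of $f$. All of our test functions are of this kind.

For a weight $u$ on $\R$ and an interval $I$, write
$$
R_I(u):=\frac{\langle u\rangle_I}{\inf_I u}.
$$
Our first inequality is the familiar $A_1$ bound for power weights: if $s\ge1$, then
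\begin{equation}\label{eq:power}
R_I\big(|\cdot|^{\frac1s-1}\big)\le2s.
\end{equation}
To see this, assume by symmetry that $I=(a,r)$ with $|a|\le r$. The infimum over $I$ is $r^{\frac1s-1}$, and the average over $(0,r)$ is $sr^{\frac1s-1}$. The average over $I$ is no larger than the latter if $a\ge0$, and at most twice as large if $a<0$.

The second is the easy half of Jones' factorization theorem \cite{J}, written for one interval. If $w=uv^{1-p}$, then $w^{1-p'}=u^{1-p'}v$. Bounding $v^{1-p}$ and $u^{1-p'}$ by their suprema on $I$ gives
\begin{equation}\label{eq:factor}
\langle w\rangle_I\langle w^{1-p'}\rangle_I^{p-1}\le R_I(u)\,R_I(v)^{p-1}.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The weights and the symbol}

Call an interval \emph{local} if it is contained in $[k-\frac12,k+\frac12]$ for some odd integer $k$. On such an interval, $d(x)=|x-k|$. On every other interval $I$, we have
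\begin{equation}\label{eq:nonlocal}
\langle d^{\frac1s-1}\rangle_I\le9s\qquad\text{for all }s\ge1.
\end{equation}
Indeed, $I$ contains a point where $d>\frac12$. If $|I|\le\frac14$, then $d\ge\frac14$ on $I$, so the average is at most $4$. If $|I|>\frac14$, cover $I$ by at most $\frac{|I|}2+1\le\frac92|I|$ intervals of length $2$, and note that $d^{\frac1s-1}$ has integral $2s$ over each of them.

\begin{lemma}\label{lem:weight}
If $p\in(1,\infty)$ and $t\ge1$, then the weight in \eqref{eq:weight} satisfies $[w_t]_{A_p}\le10^pt$.
\end{lemma}

\begin{proof}
We bound the right-hand side of \eqref{eq:factor}. If $I$ is local, then $|x|$ varies by a factor of at most $3$ on $I$, so $R_I(u)\le3$. Also $R_I(v)\le2s$, by \eqref{eq:power} and the fact that adding $1$ to a weight does not increase $R_I$. The product is at most $3(2s)^{p-1}=3\cdot2^{p-1}t$.

If $I$ is not local, then $R_I(u)\le2t$ by \eqref{eq:power}, and $R_I(v)\le\langle v\rangle_I\le10$ by \eqref{eq:nonlocal}. The product is at most $2\cdot10^{p-1}t$.
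\end{proof}

\begin{lemma}\label{lem:symbol}
The function $b=\log|\cdot|-\log d$ belongs to $\BMO(\R)$.
\end{lemma}

\begin{proof}
On a local interval, $\log d$ agrees with a translate of $\log|\cdot|$. On any other interval, $|\log d|\le d^{-1/2}$ has average at most $18$, by \eqref{eq:nonlocal} with $s=2$. Hence $\log d\in\BMO(\R)$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{prop}\label{prop:test}
If $p\in(1,\infty)$ and $t\ge1$, then
$$
\|[b,H]\|_{L^p(w_t)\to L^{p,\infty}(w_t)}\gtrsim t^{\max(2,p')}.
$$
\end{prop}

\begin{proof}
With $k$ running over the odd integers in $[1,e^t]$, set
$$
E:=(0,e^{-t}),\qquad F:=\bigcup_k\,(k+e^{-2s},\,k+e^{-s}),\qquad f:=v\chi_F,\qquad A:=\int_F\frac{v(y)}y\,dy.
$$
On the component of $F$ next to $k$ we have $y\le2k$, and the integral of $v$ over it is at least
$$
\int_{e^{-2s}}^{e^{-s}}\tfrac1s\,r^{\frac1s-1}\,dr=e^{-1}-e^{-2}>\tfrac15.
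$$
Since also $y^{1/t}\le2e$ on $F$, it follows that
\begin{equation}\label{eq:A}
A\ge\frac1{10}\sum_k\frac1k\ge\frac t{20}
\qquad\text{and}\qquad
\|f\|_{L^p(w_t)}^p=\int_Fv(y)\,y^{\frac1t-1}\,dy\le2eA.
\end{equation}
On $E$ we have $d>\frac12$, and so $v\le3$. Therefore
\begin{equation}\label{eq:E}
w_t(E)\ge3^{1-p}\int_0^{e^{-t}}x^{\frac1t-1}\,dx=\frac{3^{1-p}}e\,t.
\end{equation}

Now let $x\in E$ and $y\in F$. Then $b(x)\le1-t$ and $b(y)\ge s$, so $b(y)-b(x)\ge\max(s,t)$ because $s,t\ge1$. As $0<y-x<y$, formula \eqref{eq:kernel} gives
\begin{equation}\label{eq:pointwise}
[b,H]f\ge\frac{\max(s,t)}\pi\,A\qquad\text{almost everywhere on }E.
\end{equation}
Combining \eqref{eq:A}, \eqref{eq:E}, and \eqref{eq:pointwise}, we obtain
$$
\frac{\|[b,H]f\|_{L^{p,\infty}(w_t)}}{\|f\|_{L^p(w_t)}}
\gtrsim\max(s,t)\,A^{\frac1{p'}}\,t^{\frac1p}
\gtrsim t\max(s,t)=t^{\max(2,p')}.\qedhere
$$
\end{proof}

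\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:symbol} and \eqref{eq:PR} give $\varphi_{b,H}(t)\lesssim t^{\max(2,p')}$. For the converse, let $\tau:=\max(1,10^{-p}t)\approx t$. Then $[w_\tau]_{A_p}\le t$, by Lemma \ref{lem:weight} if $\tau>1$, and because $w_1$ is constant if $\tau=1$. Proposition \ref{prop:test} applied to $w_\tau$ completes the proof.
\end{proof}

\begin{rem}\upshape
The same example shows that \eqref{eq:PR} is sharp in every dimension $n\ge2$. Let $T$ be the first Riesz transform, with kernel $c_n(x_1-y_1)|x-y|^{-n-1}$, and write $x=(x_1,x')$. Regard $b$ and $w_t$ as functions of $x_1$, which changes neither $\|b\|_{\BMO}$ nor $[w_t]_{A_p}$. Put $L:=2e^t$ and test on $f(y_1)\chi_{\{|y'|<2L\}}$. If $x_1\in E$, $|x'|<L$, and $y_1\in F$, then $0<y_1-x_1<L$, and so
$$
\int_{|y'|<2L}\frac{y_1-x_1}{|x-y|^{n+1}}\,dy'\ge\int_{|y'-x'|<y_1-x_1}\frac{y_1-x_1}{|x-y|^{n+1}}\,dy'\approx\frac1{y_1-x_1}.
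$$
Thus \eqref{eq:pointwise} holds, up to a constant, on $E\times\{|x'|<L\}$. The weighted measure of this set and the $p$th power of the norm of the test function each gain a factor comparable to $L^{n-1}$. These factors cancel, and $\varphi_{b,T}(t)\approx t^{\max(2,p')}$.
\end{rem}

\section{The logarithmic symbol}\label{sec:log}

The ideas in this section are those of \cite{MRS}. We shorten the upper bound by using the symmetry of the majorizing kernel. Let $\ell:=\log|\cdot|$, and let $M$ be the Hardy--Littlewood maximal operator. Buckley \cite{B} proved that, for $p\in(1,\infty)$ and $w\in A_p$,
\begin{equation}\label{eq:Buckley}
\|M\|_{L^p(w)\to L^{p,\infty}(w)}\lesssim[w]_{A_p}^{1/p}
\qquad\text{and}\qquad
\|M\|_{L^p(w)\to L^p(w)}\lesssim[w]_{A_p}^{p'/p}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:log}]
\textbf{Upper bound.} By density, let $f$ be bounded with compact support in $\R^n\setminus\{0\}$. Put
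$$
\kappa(x,y):=\frac{|\ell(x)-\ell(y)|}{|x-y|^n}
\qquad\text{and}\qquad
Sg(x):=\int_{|y|<|x|}\kappa(x,y)g(y)\,dy.
$$
Tile $\R^n$ by cubes $Q$ of small side $h$. On $Q$, the kernel representation and the symmetry of $\kappa$ give $|[\ell,T](f\chi_{\R^n\setminus3Q})|\lesssim S|f|+S^*|f|$. Since $\ell$ is Lipschitz near the support of $f$, and subtracting a constant from $\ell$ leaves the commutator unchanged, we also have $\|\chi_Q[\ell,T](f\chi_{3Q})\|_2\le C_fh\|f\chi_{3Q}\|_2$. Summing the squares over $Q$ and letting $h\to0$ shows that $|[\ell,T]f|\lesssim S|f|+S^*|f|$ almost everywhere.

We claim that $Sg\lesssim M(Mg)$ for $g\ge0$. For $\frac{|x|}2\le|y|<|x|$, the kernel $\kappa$ is at most a multiple of $|x|^{-1}|x-y|^{1-n}\chi_{\{|x-y|<2|x|\}}$. This is a radially nonincreasing function of $x-y$ with integral comparable to $1$, so this region contributes $\lesssim Mg(x)\le M(Mg)(x)$. For $|y|<\frac{|x|}2$, we have $\kappa(x,y)\lesssim|x|^{-n}\int_{|y|<|z|<|x|}|z|^{-n}\,dz$, so this region contributes at most a multiple of
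$$
\frac1{|x|^n}\int_{|z|<|x|}\langle g\rangle_{B(0,|z|)}\,dz\lesssim\frac1{|x|^n}\int_{|z|<|x|}Mg(z)\,dz\lesssim M(Mg)(x).
$$
The claim follows. With $\sigma:=w^{1-p'}$, for which $[\sigma]_{A_{p'}}=[w]_{A_p}^{p'/p}$, the bounds \eqref{eq:Buckley} now give
$$
\|S\|_{L^p(w)\to L^{p,\infty}(w)}\lesssim[w]_{A_p}^{\frac1p+\frac{p'}p}
\quad\text{and}\quad
\|S^*\|_{L^p(w)\to L^p(w)}=\|S\|_{L^{p'}(\sigma)\to L^{p'}(\sigma)}\lesssim[w]_{A_p}^2.
$$

\smallskip\noindent
\textbf{Lower bound.} Let $t\ge1$ and $s=t^{p'-1}$. First take $w=|x|^{\frac1t-1}$ and $f=\chi_{(1,e^t)}$. Then $\|f\|_{L^p(w)}^p\approx t$, and \eqref{eq:kernel} gives $[\ell,H]f\ge t^2/\pi$ on $(0,e^{-t})$, a set of $w$-measure $t/e$. So the weak-type norm is $\gtrsim t^2$.

Next take $w=|x|^{(\frac1s-1)(1-p)}$ and $f=|x|^{\frac1s-1}\chi_{(e^{-2s},e^{-s})}$. Then $\|f\|_{L^p(w)}^p=\int f\approx s$, and $[\ell,H]f\ge\frac s{2\pi}\int f$ on $(1,2)$, where $w\ge1$. So the weak-type norm is $\gtrsim s^{1+\frac1{p'}}=t^{\frac1p+\frac{p'}p}$.

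By \eqref{eq:power} and \eqref{eq:factor}, both weights have characteristic at most $2^pt$, and both are constant when $t=1$. We conclude as in the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
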